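\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\proofof}[1]{\noindent{\sc Proof} of #1.\quad}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hW}{\widehat W}
\newcommand{\hM}{\widehat M}
\begin{document}
\title{Blow-up rates in a degenerate parabolic equation:\\
the critical exponent $p=3$ and applications to super-fast diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the blow-up rate of radially nonincreasing solutions of $u_t=u^p(\Delta u+\lambda u)$ for all $p>2$ and in every dimension. The self-similar rate $(T-t)^{-1/p}$ is corrected by a power of $|\ln(T-t)|$ if $p<3$, by $\exp\big((c+o(1))\sqrt{|\ln(T-t)|}\big)$ if $p=3$, and by an anomalous power of $T-t$ if $p>3$. We also prove a lower bound which needs no symmetry. As an application, we show that anisotropic homogeneous solutions of $u_t=u^p\Delta u$ blow up on a cone at the same rates.
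\end{abstract}

\section{Introduction}
{\bf Corrections to the self-similar rate.}\quad
The scaling of
\begin{equation}\label{E0}
u_t=u^p\Delta u
\end{equation}
singles out the exponent $\frac1p$. Fila and Winkler \cite{FW} showed that rapidly decaying solutions miss the decay rate $t^{-1/p}$ by a subalgebraic factor. For exponential and doubly exponential tails they found this factor, up to an arbitrarily small loss in its exponent. There the correction is dictated by the data.

We study the corresponding question for blow-up, where the correction is produced by the equation itself. Solutions of (\ref{E0}) which are homogeneous of the critical degree $\frac2p$ in $x$ blow up in finite time. They are governed by
\begin{equation}\label{E}
u_t=u^p(\Delta u+\lambda u),\qquad \lambda>0,
\end{equation}
on the unit sphere. In Euclidean domains, (\ref{E}) goes back to Friedman and McLeod \cite{FM} for $p=2$, and to Wiegner \cite{Wg} for general $p$. On a circle it describes locally convex curves which move by the power $\frac1{p-1}$ of their curvature.

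For the Dirichlet problem the blow-up rate is $(T-t)^{-1/p}$ when $p<2$ (\cite{W1}), and it is faster when $p\ge2$ (\cite{W2}). For $p=2$, Angenent and Vel\'azquez \cite{AV} proved the law $\sqrt{\ln|\ln(T-t)|/(T-t)}$ for a class of symmetric curves; see \cite{AI} for Dirichlet conditions.

Less is known for $p>2$. Lin, Poon and Tsai \cite{LPT} found the limit profile for symmetric curves and left the rate open. The closest work is that of Anada, Ishiwata and Ushijima \cite{AIU}. They proved upper estimates with subalgebraic corrections for $2<p\le3$, in one dimension and under additional assumptions on the data. The special role of $p=3$, and the form of the corrections in (i) and (ii) below, should be regarded as anticipated there. We know of no matching lower bound for any $p>2$, and of no determination of the rate for $p>3$.

\bigskip\noindent
{\bf The blow-up rate for $p>2$.}\quad
We work in $\R^n$, $n\ge1$, or on $S^n$, $n\ge2$. Let $B_j$ be the ball whose principal Dirichlet eigenvalue is $\lambda$. Let $\Theta=\Theta(r)$ be its eigenfunction with $\Theta'(j)=-1$, and let $\Theta_+$ be its extension by zero.

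Two numbers depending only on $p$ will appear; their existence and uniqueness are part of the proof. For $2<p\le3$, $\kappa$ is the unique number for which
\begin{equation}\label{kap}
\omega'=p\zeta\omega^{p-1}+\kappa\quad\mbox{for }\zeta<1,\qquad \omega(-\infty)=0,\quad\omega(1-)=\infty,
\end{equation}
has a positive, nondecreasing, convex solution. For $p>3$, $\beta$ is the unique number in $(0,\frac12)$ for which
\begin{equation}\label{bet}
F^pF''=\tfrac{1-2\beta}{p}F+\beta yF'\quad\mbox{on }\R,\qquad F(y)+y\to0\mbox{ as }y\to-\infty,
\end{equation}
has a positive, decreasing, convex solution. Our main result is the following.

\begin{theo}\label{T1}
Let $p>2$ and $R>j$, with $R<\pi$ on the sphere. Let $u$ be a smooth positive radial solution of {\rm(\ref{E})} in $\bar B_R\times[0,T)$, $T<\infty$, such that
\begin{equation}\label{H}
u_r\le0,\qquad u_t\ge-C_0u,\qquad \sup_{t<T}u(0,t)=\infty
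\end{equation}
for some $C_0>0$, and such that
\begin{equation}\label{Hb}
\sup_{t<T}u(R,t)<\infty.
\end{equation}
Then $u(r,\cdot)$ is bounded for each $r>j$, and $u(\cdot,t)/u(0,t)\to\Theta_+/\Theta(0)$ uniformly as $t\to T$. Moreover, with $\tau:=\ln\frac1{T-t}$, the following holds as $t\to T$.
\begin{itemize}
\item[{\rm(i)}] If $2<p<3$, then
\[
u(0,t)\sim\Theta(0)\,(T-t)^{-\frac1p}\,(K_0\tau)^{\frac{p-2}{p(3-p)}},\qquad
K_0:=\frac{(3-p)(p-1)\,\kappa\,|\partial B_j|}{(p-2)\int_{B_j}\Theta^{2-p}}.
\]
\item[{\rm(ii)}] If $p=3$, and $-a=-1.018\ldots$ is the first zero of the derivative of the Airy function, then
\[
u(0,t)=(T-t)^{-\frac13}\exp\Big\{\Big(2\big(\tfrac a3\big)^{3/2}+o(1)\Big)\sqrt\tau\Big\}.
\]
\item[{\rm(iii)}] If $p>3$, then
\[
u(0,t)=(T-t)^{-\mu+o(1)},\qquad \mu:=\frac{1+(p-2)\beta}{p}\in\Big(\frac1p,\frac12\Big).
\]
\end{itemize}
\end{theo}
So the blow-up exponent equals $\frac1p$ precisely when $p\le3$. It never depends on the dimension or on the data.

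For radially nonincreasing data, the first two conditions in (\ref{H}) are standard properties of solutions constructed by approximation. The second follows for $t\ge t_0>0$ from the scaling inequality $u_t\ge-\frac u{pt}$ (cf.~\cite{Wg,FW}). Condition (\ref{Hb}) excludes total blow-up, and it is automatic in the classical problems.

\begin{cor}\label{C2}
Let $p>2$, and let $u$ be a positive radial classical solution of {\rm(\ref{E})} in $B_R\subset\R^n$, $j<R\le\infty$, which satisfies {\rm(\ref{H})} for $t$ near $T$, has $u_r\le0$ throughout, and has continuous initial data $u_0>0$. Assume that either $R<\infty$ and $u_0\le C(R-|x|)$, or $R=\infty$ and $u_0(x)\to0$ as $|x|\to\infty$. Then the conclusions of Theorem~\ref{T1} hold.
\end{cor}

The proof of Theorem~\ref{T1} starts from a lower bound which needs no symmetry.

\begin{theo}\label{T3}
Let $p\ge2$, and let $\Omega$ be a bounded domain in $\R^n$ or a ball of radius less than $\pi$ in $S^n$. Let $u\in C^0(\bar\Omega\times[0,T))$ be an unbounded positive classical solution of {\rm(\ref{E})} in $\Omega\times(0,T)$. Assume that $u$ is bounded on $\partial\Omega\times[0,T)$ and that $u_t\ge-C_0u$ for $t$ near $T$. Put $w(\cdot,\tau):=(T-t)^{1/p}u(\cdot,t)$ and $N(\tau):=\frac1\tau\int_\tau^{2\tau}\int_\Omega w$. Then
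\[
\liminf_{\tau\to\infty}\frac{N(\tau)}{\tau^{(p-2)/p}}>0\quad\mbox{if }p>2,\qquad
\liminf_{\tau\to\infty}\frac{N(\tau)}{\sqrt{\ln\tau}}\ge\frac{|\partial B_j|}{\lambda}\quad\mbox{if }p=2,\ \Omega\subset\R^n.
\]
\end{theo}
For $p=2$ and $n=1$, both the rate and the constant agree with the law in \cite{AV}. For $p>2$ we do not claim that Theorem~\ref{T3} is optimal. The exact rate for general data without symmetry remains open, as does the removal of the terms $o(1)$ in (ii) and (iii).

\bigskip\noindent
{\bf An application to super-fast diffusion.}\quad
If $u$ solves (\ref{E0}), then $u^{1-p}$ solves $v_t=\nabla\cdot(v^{m-1}\nabla v)$ with $m=-\frac1{p-1}$, and blow-up of $u$ means extinction of $v$. The radial homogeneous solution $u=c\,(|x|^2/(T-t))^{1/p}$ corresponds to the singular Barenblatt solution, which vanishes everywhere at once (\cite{V}). Daskalopoulos and del Pino \cite{DP} discovered that solvability for such critical data depends on their angular distribution. We show that an arbitrarily small monotone anisotropy changes both the place and the rate of extinction.

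\begin{theo}\label{T4}
Let $n\ge3$ and $p>2$. Let $\varphi\in C^\infty(S^{n-1})$ be a positive, nonconstant, nonincreasing function of the angle to a fixed direction. Let $u$ be the homogeneous solution of {\rm(\ref{E0})} in $\R^n\setminus\{0\}$ with initial data $|x|^{2/p}\varphi(x/|x|)$. Then $u$ blows up in finite time exactly on the circular cone over $\bar B_j\subset S^{n-1}$, where $\lambda=\frac2p(\frac2p+n-2)$. Moreover, $\max_{|x|=1}u(x,t)$ obeys {\rm(i)--(iii)} of Theorem~\ref{T1}.
\end{theo}

The mechanism behind Theorem~\ref{T1} is as follows. A profile $A(t)\Theta$ is joined to an almost frozen exterior by a layer of width $\ell=((T-t)A^p)^{-1/(p-2)}$, which moves inward by about $\ell$ per unit of $\tau$. The distance of the layer from $\partial B_j$ is controlled by $\int\Theta u^{1-p}$. It is of order $\ell^{p-2}$, $\ell\ln\frac1\ell$ or $\ell$ according as $p<3$, $p=3$ or $p>3$. The picture of a travelling layer comes from \cite{AV,AIU}. We justify it through integral identities, mass coordinates and comparison of ancient solutions.

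Section~2 contains the proof of Theorem~\ref{T3}, Section~3 that of Theorem~\ref{T1}, and Section~4 the applications. Throughout, $\sigma:=T-t$. The symbols $o(1)$, $\sim$ and $\asymp$ (two-sided bounds) refer to $t\to T$.

\section{A lower bound without symmetry}
As in \cite{FW}, we follow a functional $\int f(u)$ and estimate its dissipation by a functional inequality. The one needed here comes from the Modica--Mortola device \cite{Mo}. For $0<\eps<\delta$ let $D:=\int_\eps^\delta s^{1-p}ds$. Define $\psi\ge0$ by $\psi^2(s)=\frac1D\int_\eps^s\varsigma^{1-p}d\varsigma$ on $[\eps,\delta]$, with $\psi=0$ below $\eps$ and $\psi=1$ above $\delta$.

\begin{lem}\label{L21}
Let $\varphi\in C^\infty(\Omega)$ be positive, with $\{\varphi\ge\eps\}$ compact in $\Omega$. If $\{\varphi>s\}$ has perimeter at least $P$ for a.e.\ $s\in(\eps,\delta)$, then
\[
\int_\Omega\psi(\varphi)\Big(\frac1p\varphi^{1-p}-\Delta\varphi\Big)\ge P\sqrt{2D/p}.
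\]
\end{lem}
\proof
The left side equals $\int\psi'(\varphi)|\nabla\varphi|^2+\frac1p\int\psi(\varphi)\varphi^{1-p}$. Since $2\psi\psi'=s^{1-p}/D$ on $(\eps,\delta)$, this is at least $\sqrt{2/(pD)}\int_{\{\eps<\varphi<\delta\}}\varphi^{1-p}|\nabla\varphi|$. Now apply the coarea formula.
\qed

\proofof{Theorem~\ref{T3}}
We have $w_\tau=w^p(\Delta w+\lambda w-\frac1pw^{1-p})$. For large $\tau$,
\[
m(\tau):=\max w(\cdot,\tau)\ge(p\lambda)^{-1/p}.
\]
Otherwise $u$ would lie below $(p\lambda(T'-t))^{-1/p}$ for some $T'>T$, and would be bounded.

Fix a small $\delta$. For large $\tau_1$ put $\eps=1/\tau_1$ if $p=2$, and $\eps=K\tau_1^{-2/p}$ if $p>2$. Let $\tau\in[\tau_1,2\tau_1]$ and $s\in[\eps,\delta]$. The boundary values of $w$ are $O(e^{-\tau/p})$, so $\{w\ge\eps\}$ is compact in $\Omega$. On this set, $u_t\ge-C_0u$ gives
\[
-\Delta w\le(\lambda+C_0e^{-\tau}\eps^{-p})w=(\lambda+o(1))w.
\]
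The maximum principle with right-hand side in $L^n$ yields $\frac m2\le m-s\le C(m^{n-1}\int_{\{w>s\}}w)^{1/n}$. Hence $\int_{\{w>s\}}w\ge cm$ and $|\{w>s\}|\ge c$. By the isoperimetric inequality, Lemma~\ref{L21} applies with some $P>0$ independent of $\tau_1$.

If $\Omega\subset\R^n$ we can say more. For small $\delta$, the function $\phi:=(w-s)_+$ satisfies $\int\phi\ge c$, and so $\int\phi\le C\int\phi^2$. Testing with $\phi$ gives $\int|\nabla\phi|^2\le(\lambda+C\delta+o(1))\int\phi^2$. The Faber--Krahn and isoperimetric inequalities then allow $P=(1-C\delta-o(1))|\partial B_j|$.

Let $f(s):=\int_0^s\psi(\varsigma)\varsigma^{-p}d\varsigma$, so that $0\le f\le\eps^{1-p}$. Lemma~\ref{L21} gives $\frac d{d\tau}\int f(w)\le\lambda\int w-P\sqrt{2D/p}$. Therefore
\[
\lambda N(\tau_1)\ge P\sqrt{2D/p}-|\Omega|\eps^{1-p}/\tau_1 .
\]
For $p=2$ the right side is $P\sqrt{\ln(\delta\tau_1)}-|\Omega|$, and we let $\tau_1\to\infty$ and then $\delta\to0$. For $p>2$ it is at least $(cK^{1-p/2}-|\Omega|K^{1-p})\tau_1^{(p-2)/p}$, and we choose $K$ large.
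\qed

\section{Blow-up rates of radial solutions}
\subsection{Preliminaries: blow-up set and profile}
Let $p>2$. Put $\varrho=r^{n-1}$ or $\varrho=\sin^{n-1}r$, and
\[
L:=\varrho^{-1}\partial_r\varrho\,\partial_r+\lambda,\qquad v:=\frac{u^{1-p}}{p-1},\qquad\mbox{so that}\quad v_t=-Lu.
\]
By (\ref{H}), $e^{C_0t}u$ is nondecreasing in $t$. Thus $u\ge c$ and $u(0,t)\to\infty$, the function $v$ is bounded and has a pointwise limit $v_T$, and $Lu\ge-Cv\ge-C$. We set
\[
b(t):=u(j,t),\qquad J(r,t):=\frac1{\varrho(j)}\int_0^r\varrho\,\Theta v,\qquad J(t):=J(j,t),
\]
\[
Q(r,t):=\frac{\varrho}{\varrho(j)}(\Theta u_r-\Theta'u)=\frac1{\varrho(j)}\int_0^r\varrho\,\Theta Lu=-\partial_tJ(r,t).
\]
The first lemma does not use (\ref{Hb}).

\begin{lem}\label{L31}
{\rm(a)} On $[0,j]$ we have $u\ge u(0,t)\Theta/\Theta(0)-C$ and $-CJ(t)\le Q\le b+CJ(t)$. Moreover, $v_T=0$ on $[0,j)$ and
\begin{equation}\label{Jb}
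J(t)=\int_t^Tb\to0 .
\end{equation}
{\rm(b)} If $v_T(r_1)=0$ for some $r_1>j$, then $u\asymp\sigma^{-1/p}$ on $[0,r_2]$ for each $r_2<r_1$.
\end{lem}
\proof
(a) For large $C$ we have $L(u+C)\ge0$, so $(u+C)/\Theta$ is nondecreasing on $[0,j)$. This gives the lower bound and $v_T=0$. The remaining claims follow from $Q(j,t)=b$ and $Lu\ge-Cv$.

(b) We may assume that $r_2>j$. Test $v_t=-Lu$ over $(t,T)$ with a nonnegative bump function supported in $(r_2,r_1)$, where $v_T=0$ and $u\le b$. Since $v$ is nondecreasing in $r$, we get
\[
v(r_2,t)\le CJ\le Cv(j-\eta,t)+C\eta\,v(r_2,t)
\]
with $C$ independent of $\eta$. Choosing $\eta$ small and using (a), we find $v(r_2,t)\le Cv(0,t)$. Hence $v\asymp J$ on $[0,r_2]$, and $-J'=b\asymp J^{-1/(p-1)}$. It remains to integrate.
\qed

From now on (\ref{Hb}) is assumed, so that Theorem~\ref{T3} rules out case (b).

\begin{lem}\label{L32}
We have $v_T>0$ on $(j,R]$ and $b=o(u(0,t))$. Moreover, $u/u(0,t)\to\Theta_+/\Theta(0)$ uniformly.
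\end{lem}
\proof
The first claim has just been noted. From $Lu\ge-C$ we get $-u_r\le Cu(0,t)$. Thus $b\le u(j+\eta,t)+C\eta u(0,t)$ for each $\eta$, which proves the second claim.

Next, $(u/\Theta)_r=\varrho(j)Q/(\varrho\Theta^2)$ and $|Q|\le2b$ for $t$ near $T$. So for $0<\eta<r<j$ we have $\limsup u(r,t)/u(0,t)\le\Theta(r)/\Theta(\eta)$. Letting $\eta\to0$ and using Lemma~\ref{L31}(a), we obtain pointwise convergence. It is uniform by monotonicity in $r$.
\qed

\subsection{The scales of the boundary layer}
We now remove the lower order terms near $r=j$. Let $L\Phi=0$ with $\Phi(j)=\Phi'(j)=1$, and put
\[
x:=\int_j^r\frac{\varrho(j)}{\varrho\,\Phi^2},\qquad U:=\frac u\Phi,\qquad g:=\Phi^{p-4}\frac{\varrho(j)^2}{\varrho^2},\qquad V:=\frac{U^{1-p}}{(p-1)g}.
\]
We work on an interval $|x|\le x_0$ on which $\Phi$ and $\Phi'$ are positive. There $\Theta=-x\Phi$, $g$ is smooth with $g=1$ at $x=0$, and
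\begin{equation}\label{U}
U_t=gU^pU_{xx},\quad V_t=-U_{xx}\le C,\quad U_x\le0,\quad U(0,t)=b,\quad Q=U-xU_x.
\end{equation}
Also $\varrho\Theta v\,dr/\varrho(j)=-xV\,dx$. The amplitude is measured by the flux
\[
A(t):=-U_x(-x_0,t).
\]

\begin{lem}\label{L33}
We have $A\sim u(0,t)/\Theta(0)$ and $0\le-U_x\le A+C$. For $-x_0\le x\le0$,
\begin{equation}\label{prof}
(1-o(1))\max\{b,A|x|\}\le U\le b+(1+o(1))A|x|.
\end{equation}
Consequently $J\asymp\int_0^1x(b+Ax)^{1-p}dx$. More precisely, with $\Lambda:=JA^{p-1}$,
\begin{equation}\label{Jas}
\begin{array}{ll}
\Lambda\to\Lambda_0:=\frac{1}{(p-1)|\partial B_j|}\int_{B_j}\Theta^{2-p}&\mbox{if }p<3,\\[1mm]
\Lambda\sim\frac12\ln\frac Ab&\mbox{if }p=3,\\[1mm]
J\asymp b^{3-p}A^{-2}&\mbox{if }p>3.
\end{array}
\end{equation}
\end{lem}
\proof
At $x=-x_0$ we have $A=u/\Theta-Q/x_0$, so the first claim follows from Lemma~\ref{L32}. The gradient bound follows from $U_{xx}\ge-C$.

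For $x<0$ we have $(U/|x|)_x=Q/x^2\ge-CJ/x^2$. Integrating from $-x_0$ gives $U\ge A|x|-CJ$. Since $J\to0$ and $U\ge b\ge c$, this proves (\ref{prof}).

The part of $J$ away from $r=j$ is $\asymp A^{1-p}$, and the rest is $\int_{-x_0}^0|x|V\,dx$. As $b/A\to0$, the remaining statements follow from (\ref{prof}). For $p<3$ we use Lemma~\ref{L32} and dominated convergence.
\qed

The natural height and width of the layer, and the total flux still to come, are
\[
E:=(\sigma A^2)^{-\frac1{p-2}},\qquad\ell:=\frac EA=(\sigma A^p)^{-\frac1{p-2}},\qquad M(t):=\int_t^TA.
\]

\begin{lem}\label{L34}
Fix $\gamma$ with $1<\gamma<\min\{2,p-1\}$. For $t_1\le t_2$ near $T$, with subscripts denoting values at these times,
\begin{equation}\label{dbl}
\frac{J_2}{J_1}\le C\Big(\frac{A_1}{A_2}\Big)^\gamma,\qquad c\le\frac{A_2}{A_1}\le C\Big(\frac{\sigma_1}{\sigma_2}\Big)^{1/\gamma}.
\end{equation}
Moreover, $M\asymp\sigma A$, $b\ge cE$ and $\ell\to0$.
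\end{lem}
\proof
Almost monotonicity in time gives $A_2\ge cA_1$ and $b_2\ge cb_1$. Hence
\[
(b_2+A_2x)^{1-p}\le C\Big(\frac{A_1}{A_2}\Big)^\gamma\Big(1+\frac{b_1}{A_1x}\Big)^\gamma(b_1+A_1x)^{1-p}.
\]
Multiply by $x$ and integrate, splitting the integral at $x=b_1/A_1$. Since $\gamma<2$, the middle factor changes the result by at most a constant factor. This is the first inequality.

By (\ref{Jb}), $J_2\ge c\sigma_2b_2$ and $J_1-J_2\le C\sigma_1b_2$. So $J_2/J_1\ge c\sigma_2/\sigma_1$, which completes (\ref{dbl}). As $\gamma>1$, it follows that $M\asymp\sigma A$.

Now define the mass coordinate
\begin{equation}\label{Z}
Z(x,t):=\int_{-x_0}^xV(x',t)\,dx'-M(t),\qquad\mbox{so that}\quad Z_t=-U_x\ge0.
\end{equation}
Its limit $Z(x,T)$ vanishes for $x\le0$ and is positive for $x>0$. In particular $Z(0,t)\le0$. By (\ref{prof}) this gives $b^{2-p}/A\le CM\le C\sigma A$, that is, $b\ge cE$. Finally, $\ell\le Cb/A\to0$.
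\qed

\subsection{The range $2<p\le3$. Proof of Theorem~\ref{T1} (i) and (ii)}
The position of the layer will turn out to be $h:=J/M$. By (\ref{Jb}) and $b/A\to0$ we have $h\to0$. Also $h\asymp\Lambda\ell^{p-2}$, so (\ref{Jas}) gives
\begin{equation}\label{sep}
h/\ell\to\infty.
\end{equation}
This is where $p\le3$ enters. We first show that $h$ cannot decrease quickly.

\begin{lem}\label{L35}
We have $b/A\le(1+o(1))h$ and $\frac d{dt}\ln h\ge-o(1)/\sigma$. Moreover, there is $\nu>0$ such that $E_1\le C(\sigma_2/\sigma_1)^\nu E_2$ for $t_1\le t_2$ near $T$.
\end{lem}
\proof
Fix $\eta\in(0,1)$, and consider times at which $b/A\ge h$. At such times $b/E\to\infty$ by (\ref{sep}). Put $x_1:=(1-\eta)b/A$. On $[0,x_1]$ we have $U\ge\eta b/2$, and therefore
\[
\int_{-x_0}^{x_1}V\le C_\eta\frac{b^{2-p}}A=C_\eta\Big(\frac Eb\Big)^{p-2}\sigma A=o(M).
\]
By (\ref{Jb}) and (\ref{Z}),
\[
J\ge\int_t^T\!\!\int_0^{x_1}(-U_x)\ge-\int_0^{x_1}Z(x,t)\,dx=(1-o(1))Mx_1.
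\]
This proves the first claim. The second follows from $\frac d{dt}\ln h=\frac AM(1-\frac b{Ah})$.

Thus $h_1\le h_2(\sigma_1/\sigma_2)^\eta$ near $T$, for any fixed $\eta>0$. Inserting $J\asymp h\sigma A$ into the first inequality of (\ref{dbl}), we get $A_1/A_2\ge c(\sigma_2/\sigma_1)^{(1+\eta)/(1+\gamma)}$. For small $\eta$ this exponent is less than $\frac12$, which gives the bound for $E$.
\qed

Let $x=X(z,t)$ be the inverse of $z=Z(x,t)$, and put $W(z,t):=U(X(z,t),t)$. For $t$ near $T$ these functions are defined on $-M(t)\le z\le z_1$, with a fixed $z_1>0$. They satisfy
\begin{equation}\label{Lag}
X_z=(p-1)g(X)W^{p-1},\quad X_t=W_z\le0,\quad W_t=U_t+\frac{U_x^2}V\ge-C_0W.
\end{equation}
The next estimates are obtained in the manner of Herrero and Pierre \cite{HP}.

\begin{lem}\label{L36}
We have $W^{2-p}\le CA(z+M)+CA^{2-p}$. If $t_1<t_2$, $l>0$ and $-M(t_2)\le z-l<z\le z_1$, then
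\begin{equation}\label{HPe}
W(z,t_2)\le CW(z-l,t_1)+C\Big(\frac{t_2-t_1}{l^2}\Big)^{\frac1{p-2}}.
\end{equation}
For each $\eta\in(0,1)$ we have $W\le C_\eta E$ for $z\ge-(1-\eta)M$.
\end{lem}
\proof
The first bound follows from $(W^{2-p})_z=(p-1)(p-2)g|U_x|\le CA$ and $W(-M,t)\asymp A$.

Let $\psi\ge0$ have integral one, and be a rescaled high power of a bump function supported in $[z-l,z]$. Put $I(t):=\int X_z\psi$. Since $X_{zt}=W_{zz}$, H\"older's inequality gives $I'=\int W\psi''\le Cl^{-2}I^{1/(p-1)}$. Integrating, and using that $W$ is nonincreasing in $z$, we obtain (\ref{HPe}).

Let $f(t):=W(-\frac12M(t),t)/E(t)$, and take $\sigma_1=K\sigma_2$. By (\ref{dbl}), $M_1\ge2M_2$ if $K$ is large. Apply (\ref{HPe}) with $z=-(1-\eta)M_2$ and $l=\eta M_2$. Lemma~\ref{L35} and $\sigma/M^2\asymp E^{p-2}$ give
\[
W(-(1-\eta)M_2,t_2)\le\big(CK^{-\nu}f(t_1)+C_{K,\eta}\big)E_2 .
\]
For $\eta=\frac12$ and large $K$ this yields $f(t_2)\le\frac12f(t_1)+C$. Hence $f$ is bounded, and the claim follows for every $\eta$.
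\qed

We track the layer by the particle $\xi(t):=X(0,t)$. By (\ref{Z}) and (\ref{Lag}), $\xi$ is nonnegative and nonincreasing, and it tends to $0$.

\begin{lem}\label{L37}
The quantity $\sigma A^p$ is slowly varying as $\sigma\to0$, and
\begin{equation}\label{pos}
M\sim\tfrac p{p-1}\sigma A,\qquad\tfrac p{p-1}\xi\sim\Lambda\ell^{p-2}.
\end{equation}
If $p=3$, then $\Lambda\sim\frac12\ln\frac1\ell$.
\end{lem}
\proof
From (\ref{U}) and $\xi'=U_x/V$ we compute $\frac d{dt}\int_0^\xi xV\,dx=W(0,t)-b$. Hence
\begin{equation}\label{id}
Mh=\int_{-M}^0X_+(z,t)\,dz+\int_t^TW(0,t')\,dt'.
\end{equation}
Let $h^*(t):=\sup_{t'\ge t}h(t')$. By Lemma~\ref{L36} and (\ref{sep}), the last integral is at most $C\int_t^T\ell A=o(Mh^*)$. So $h\le\xi+o(h^*)$. Since $\xi$ is nonincreasing, this gives $h\le h^*\le(1+o(1))\xi$, and in particular $\ell=o(\xi)$.

On the other hand, for $-(1-\eta)M\le z\le0$ we have $X\ge\xi-C_\eta ME^{p-1}\ge\xi-C_\eta\ell$. Then (\ref{id}) yields $h\ge(1-\eta)(1-o(1))\xi$. Thus $h\sim\xi$. The monotonicity of $\xi$ and the bound for $\frac d{dt}\ln h$ in Lemma~\ref{L35} now show that $h$ is slowly varying.

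If $p=3$, then $c\ell\le b/A\le2h\le C\Lambda\ell$, so (\ref{Jas}) gives $\Lambda\sim\frac12\ln\frac1\ell$. By (\ref{dbl}), $\ell$ changes by a bounded factor when $\sigma$ does. Hence $\Lambda$ is slowly varying, as it trivially is for $p<3$.

It follows that $M^{1/(p-1)}A=(\Lambda/h)^{1/(p-1)}$ is slowly varying. This expression is the $\sigma$-derivative of $\frac{p-1}pM^{p/(p-1)}$, so Karamata's theorem \cite{BGT} gives $M\sim\frac p{p-1}\sigma A$. Finally,
\[
\Lambda/h=MA^{p-1}\sim\tfrac p{p-1}\sigma A^p=\tfrac p{p-1}\ell^{2-p},
\]
which proves the remaining claims.
\qed

The speed of the layer is determined by a uniqueness theorem for ancient solutions.

\begin{lem}\label{L38}
There is exactly one $\kappa$ as in {\rm(\ref{kap})}. It is positive, and $\frac p{p-1}\frac{d\xi}{d\tau}\sim-\kappa\ell$. For $p=3$ we have $\kappa=a^3/3$.
\end{lem}
\proof
{\em Step 1: compactness.} Let $t_k\to T$, and put $W_k(z,s):=W(\sigma_kA_kz,T+\sigma_ks)/E_k$. By (\ref{Lag}),
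\[
(p-1)^2g\,W_k^{p-2}\partial_sW_k+(p-1)\ell_kg'W_k^{p-1}\partial_zW_k=\partial_z^2W_k .
\]
By Lemma~\ref{L37}, the left end of the domain converges to $z=-\hM(s)$, where $\hM(s):=\frac p{p-1}|s|^{1-1/p}$. Also $E(T+\sigma_ks)/E_k\to|s|^{-1/p}$.

By Lemma~\ref{L36}, $W_k$ is bounded above and away from zero on compact subsets of $\{s<0,\ z>-\hM(s)\}$. On such sets $X=\xi+O(\ell_k)\to0$, so $g\to1$. Interior parabolic estimates give a subsequence along which $W_k$ and $\partial_zW_k$ converge locally uniformly. The limit $\hW$ is a positive solution of
\[
(p-1)(\hW^{p-1})_s=\hW_{zz}
\]
with the following properties:
\begin{itemize}
\item[(a)] $\hW_s\ge0\ge\hW_z$;
\item[(b)] $\hW\le C_\eta|s|^{-1/p}$ for $z\ge-(1-\eta)\hM(s)$, for each $\eta\in(0,1)$;
\item[(c)] $\hW\to\infty$ as $z\searrow-\hM(s)$, locally uniformly in $s$, and $\hW\to0$ as $z\to\infty$.
\end{itemize}
The last limit follows from (\ref{HPe}), which gives $\hW(\infty,s)\le C\hW(0,s_1)\le C|s_1|^{-1/p}$ for all $s_1<s$.

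{\em Step 2: uniqueness.} Let $\hW_1$ and $\hW_2$ be two such solutions, and let $0<\vartheta<1$ and $\delta>0$. By (a) and $p>2$,
\[
\overline W(z,s):=\vartheta^{-\frac2{p-2}}\hW_2(z/\vartheta,s)+\delta
\]
is a supersolution in $z>-\vartheta\hM(s)$. It exceeds $\hW_1$ near the left boundary, where it blows up while $\hW_1$ is bounded. By (a)--(c), it also exceeds $\hW_1$ for large $z$ on compact time intervals, and at all sufficiently early times. The comparison principle on compact regions gives $\hW_1\le\overline W$. Letting $\delta\to0$ and $\vartheta\to1$, and then exchanging the roles, we find $\hW_1=\hW_2$.

{\em Step 3: the profile.} The class in Step 1 is invariant under $\hW\mapsto\Gamma^{1/p}\hW(\Gamma^{1-1/p}z,\Gamma s)$ for $\Gamma>0$. Hence $\hW=|s|^{-1/p}\omega(-z/\hM(s))$. The equation becomes $\omega''=p(\zeta\omega^{p-1})'$, and (a) says that $\omega$ is nondecreasing and convex. So $\omega$ solves (\ref{kap}) with $\kappa=\omega'(0)$. Evaluating (\ref{kap}) at any $\zeta<0$ shows that $\kappa>0$. Conversely, each admissible solution of (\ref{kap}) produces a member of the class, so $\kappa$ is unique. Finally,
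\[
\sigma_k\xi'(t_k)/\ell_k=\partial_zW_k(0,-1)\to-\tfrac{p-1}p\kappa,
\]
and the sequence $(t_k)$ was arbitrary.

For $p=3$, the function $\psi:=\exp(\kappa\int_0^\zeta\omega^{-1})$ solves $\psi''=-3\kappa\zeta\psi$ and is bounded as $\zeta\to-\infty$. It is therefore a multiple of ${\rm Ai}(-(3\kappa)^{1/3}\zeta)$. Since $\psi'>0$ on $(-\infty,1)$ and $\psi'(1)=0$, we get $(3\kappa)^{1/3}=a$.
\qed

\proofof{Theorem~\ref{T1} (i) and (ii)}
The statements on the blow-up set and the profile are contained in Lemma~\ref{L32}, and $u(0,t)\sim\Theta(0)A$. Put $Y:=\frac p{p-1}\xi$. Then $Y\sim\Lambda\ell^{p-2}$ and $Y_\tau\sim-\kappa\ell$.

If $p<3$, then
\[
\frac d{d\tau}\Big(\frac Y{\Lambda_0}\Big)^{-\frac{3-p}{p-2}}\to\frac{(3-p)\kappa}{(p-2)\Lambda_0}=K_0.
\]
Hence $\sigma A^p=\ell^{2-p}\sim(K_0\tau)^{\frac{p-2}{3-p}}$, which is (i).

If $p=3$, then $Y\sim\frac12\ell\ln\frac1\ell$, so $\ln Y\sim\ln\ell$ and $\frac d{d\tau}\ln^2Y\to4\kappa$. Hence $\ln(\sigma A^3)=\ln\frac1\ell\sim2\sqrt{\kappa\tau}$, which is (ii).
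\qed

\subsection{The range $p>3$. Proof of Theorem~\ref{T1} (iii)}
Now (\ref{Jb}) and (\ref{Jas}) give $c\sigma b\le J\le Cb^{3-p}A^{-2}$, that is, $b\le CE$. Together with Lemma~\ref{L34} this shows that
\begin{equation}\label{bE}
b\asymp E,\qquad J\asymp\sigma b.
\end{equation}
So the layer is located at the scale of its own width. It also freezes the solution which it leaves behind.

\begin{lem}\label{L39}
There is $C$ such that $U(x,t')\le Cb(t)$ whenever $t,t'$ are near $T$ and $x\ge Cb(t)/A(t)$.
\end{lem}
\proof
By almost monotonicity in time we may assume that $t'>t$. Test $V_t=-U_{xx}$ over $(t,t')$ with a rescaled bump function of integral one supported in $(0,x)$. By (\ref{bE}),
\[
CU^{1-p}(x,t')\ge cb^{1-p}-\frac{CJ}{x^2}\ge b^{1-p}\Big(c-\frac{Cb^2}{A^2x^2}\Big),
\]
where $b$, $A$ and $J$ are evaluated at $t$. The claim follows.
\qed

For $C_1\ge1$, let ${\cal A}$ be the class of continuous functions $U\ge0$ on $\R\times(-\infty,S)$, with $S=S(U)\in\R$, which have the following properties. Here $b(s):=U(0,s)$ and $A(s):=-U_y(-\infty,s)\in(0,\infty)$.
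\begin{itemize}
\item[(A1)] $U$ is convex and nonincreasing in $y$, and nondecreasing in $s$. Its positivity set is $\{y<y_*\}$ for some $y_*\in(0,\infty]$, and there $U$ is a smooth solution of $U_s=U^pU_{yy}$.
\item[(A2)] $U\ge A|y|$ for $y\le0$, and $U-yU_y\to0$ in $L^1_{loc}((-\infty,S))$ as $y\to-\infty$.
\item[(A3)] $C_1^{-1}\le(S-s)A^2b^{p-2}\le C_1$.
\item[(A4)] $U(y,s')\le C_1b(s)$ whenever $s,s'<S$ and $y\ge C_1b(s)/A(s)$.
\end{itemize}
Note that $A(s)\to\infty$ as $s\to S$. Otherwise $b$ would be bounded by (A4), contrary to (A3).

\begin{lem}\label{L310}
If $C_1$ is large enough, then for every sequence $t_k\to T$ a subsequence of
\[
U_k(y,s):=U(\ell_ky,T+\sigma_ks)/E_k
\]
converges locally uniformly to some $\widehat U\in{\cal A}$ with $S=0$. Along this subsequence, $A(T+\sigma_ks)/A_k\to\widehat A(s)$ for each $s<0$.
\end{lem}
\proof
We have $\partial_sU_k=g(\ell_ky)U_k^p\partial_y^2U_k$. By Lemma~\ref{L33}, (\ref{dbl}) and (\ref{bE}), the functions $U_k$ and $\partial_yU_k$ are locally bounded. Since the diffusion coefficient is locally bounded too, the $U_k$ are equicontinuous in time (\cite{Gi}). So a subsequence converges, and interior estimates apply where the limit is positive.

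Monotonicity and convexity pass to the limit from (\ref{H}) and (\ref{U}). The convergence of the amplitudes and the first part of (A2) follow from (\ref{prof}). Properties (A3) and (A4) follow from (\ref{bE}) and Lemma~\ref{L39}.

Suppose that $\widehat U(y_2,s_2)>0$, and let $y_1<y_2$ and $s_1<s_2$. Testing the rescaled equation $V_t=-U_{xx}$ with a bump function in $(y_1,y_2)$ gives $U_k^{1-p}(y_1,s_1)\le CU_k^{1-p}(y_2,s_2)+C$. So $\widehat U(y_1,s_1)>0$. Thus the positivity set does not depend on time.

Finally, for $x<0$ corresponding to the radius $r$, we have $\int_t^TQ\,dt'=J(r,t)\le CA^{1-p}|x|^{3-p}$ and $Q\ge-CJ\ge-C\sigma E$. After rescaling, this gives
\[
\int_{s_1}^{s_2}(\widehat U-y\widehat U_y)\,ds\le C(s_1)|y|^{3-p}\qquad\mbox{for }y<0.
\]
The integrand is nonnegative, so (A2) holds.
\qed

The class ${\cal A}$ also contains self-similar solutions of the second kind.

\begin{lem}\label{L311}
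There is $\beta\in(0,\frac12)$ for which {\rm(\ref{bet})} has a positive, decreasing, convex solution. For any such $\beta$, and for $C_1$ large enough, ${\cal A}$ contains solutions with $A(s)=c(S-s)^{-\mu}$ for all $c>0$ and $S\in\R$.
\end{lem}
\proof
Let $\beta\in[0,\frac12]$ and $\alpha:=\frac{1-2\beta}p$. Write $F=|y|+f$, and consider
\[
f(y)=\int_{-\infty}^y(y-\eta)F^{-p}(\alpha F+\beta\eta F')\,d\eta .
\]
Since $p>3$, this defines a contraction on the set $\{\sup(|f|+|yf'|)\le1\}$ over $(-\infty,-y_0]$, for large $y_0$. We obtain a solution which depends continuously on $\beta$. Let $(-\infty,y_\beta)$ be the maximal interval on which $F>0$ and $F'<0<F''$.

The function $F$ cannot vanish at a finite $y_\beta$. If $y_\beta\le0$, this is because $F+y$ is positive and increasing. If $y_\beta>0$ and $\beta>0$, it is because $y^{\alpha/\beta}F$ increases on $(0,y_\beta)$. If $\beta=0$, it follows from the first integral $F'^2+\frac2{p(p-2)}F^{2-p}=1$.

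Hence a finite $y_\beta$ is a zero either of $F'$ (case I) or of $F''$ (case II). The first integral shows that $\beta=0$ is in case I. For $\beta=\frac12$, $F'$ solves a linear homogeneous equation and never vanishes, so case II occurs, at $y=0$. In case I we thus have $\alpha>0$ and $F''(y_\beta)>0$. In case II we have $F^pF'''=(\alpha+\beta)F'<0$ at $y_\beta$. So the two cases define disjoint, nonempty, relatively open subsets of $[0,\frac12]$. Therefore $y_\beta=\infty$ for some $\beta\in(0,\frac12)$.

For any admissible $F$, the function ${\cal U}:=|s|^{-\alpha}F(y|s|^{-\beta})$ satisfies (A1)--(A3), with $S=0$ and $A=|s|^{-\alpha-\beta}=|s|^{-\mu}$. Since $\int_s^0b=|s|b/(1-\alpha)$, the proof of Lemma~\ref{L39} gives (A4). The functions $\Gamma^{-2/p}{\cal U}(\Gamma y,s-S)$, $\Gamma>0$, belong to ${\cal A}$ with the same $C_1$, and have $c=\Gamma^{1-2/p}$.
\qed

The key step is an intersection argument of Sturm type. See \cite{Ma} for the method, and \cite{AA} for its use in identifying an anomalous exponent. Here the amplitudes at a single time suffice to fix the intersection pattern.

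\begin{lem}\label{L312}
There is $K=K(p,C_1)$ with the following property. Let $U_1,U_2\in{\cal A}$ and $s_0<s_1<s_2<\min\{S_1,S_2\}$, with $\frac12\le\frac{S_1-s_0}{S_2-s_0}\le2$. Then the three inequalities
\[
A_1(s_0)\ge KA_2(s_0),\qquad A_1(s_1)<A_2(s_1),\qquad A_1(s_2)>A_2(s_2)
\]
cannot all hold.
\end{lem}
\proof
Suppose that they do, and put $D:=U_1-U_2$. In Step 1, $A_i$ and $b_i$ denote values at $s_0$.

{\em Step 1: signs on the parabolic boundary.} For large $K\ge2$, (A3) gives $4C_1b_1\le b_2$. Put $Y:=b_2/(2A_2)$, so that $Y\ge C_1b_1/A_1$. Then $U_2\ge b_2/2$ for $y\le Y$ and $s\ge s_0$. By (A4), $U_1(Y,\cdot)\le b_2/4$. If $U_1$ vanishes at $Y$, we replace $Y$ by a positive number slightly smaller than $y_*(U_1)$, keeping $U_1(Y,s_2)\le b_2/4$.

Both solutions are now positive in $\Sigma:=(-\infty,Y]\times[s_0,s_2]$. We have $D<0$ on the side $y=Y$ and on $[0,Y]\times\{s_0\}$. At a zero $y<0$ of $D(\cdot,s_0)$ we have $U_1\ge b_2\ge4b_1$, so by convexity and (A2),
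\[
-U_{1y}\ge\frac{U_1-b_1}{|y|}\ge\frac34A_1>A_2\ge-U_{2y}.
\]
Thus $D(\cdot,s_0)$ has exactly one zero, and it is negative to the right of this zero.

{\em Step 2: each component ${\cal O}$ of $\{D\ne0\}$ in $\Sigma$ meets $\{s=s_0\}\cup\{y=Y\}$.} Suppose not, and let $\chi$ be the indicator function of ${\cal O}$. We assume that $D>0$ in ${\cal O}$; the other case is symmetric. The function $G:=(U_2^{1-p}-U_1^{1-p})/(p-1)$ has the sign of $D$ and satisfies $G_s=D_{yy}$. Fix a smooth $\phi>0$ with $\phi(y)=|y|$ for $y\le-1$.

Let ${\cal N}$ be smooth and convex with ${\cal N}=0$ on a neighbourhood of $(-\infty,0]$. Then $\chi{\cal N}(D)$ is smooth, and $\chi{\cal N}'(D)G_s\le(\chi{\cal N}(D))_{yy}$. Multiply by $\phi$, integrate over $(-l,Y)\times(s_0,s)$, and let ${\cal N}'$ increase to $1$ on $(0,\infty)$. We obtain
\[
I_l(s):=\int_{-l}^Y\chi G\phi\,dy\le\int_{s_0}^s\!\int_{-1}^Y|\phi''|\chi D+\int_{s_0}^{s_2}|D-yD_y|(-l,s')\,ds'.
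\]
On $[-1,Y]$ both solutions are bounded, so $\chi D\le C\chi G$ there. The last term tends to $0$ as $l\to\infty$, by (A2). Gronwall's inequality gives $I_l\to0$, so ${\cal O}$ is empty, a contradiction.

{\em Step 3: conclusion.} For all very negative $y$ we have $D(y,s_2)>0$ and $D(y,s_1)<0$. By Steps 1 and 2, a path in $\{D>0\}$ joins the top of $\Sigma$ to its bottom. Likewise, a path in $\{D<0\}$ joins the far left part of the line $s=s_1$ to the side $y=Y$; if it first reaches the bottom, we continue it along the bottom. In a sufficiently long rectangle $[-l,Y]\times[s_0,s_2]$ these two paths must meet, which is impossible.
\qed

\proofof{Theorem~\ref{T1} (iii)}
Fix $\beta$ from Lemma~\ref{L311}, and take $C_1$ large. Let $\widehat U\in{\cal A}$ have $S=0$, and put $H(s):=|s|^\mu\widehat A(s)$. We claim that
\begin{equation}\label{osc}
K^{-1}\le H(s_1)/H(s_0)\le K\qquad\mbox{for all }s_0<s_1<0.
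\end{equation}
Suppose that $H(s_1)>KH(s_0)$, and choose $c$ between these two numbers. Let $U_1$ be the self-similar solution with amplitude $c(S-s)^{-\mu}$, where $S<0$ is close to $0$, and let $U_2=\widehat U$. With $s_2$ close to $S$, this contradicts Lemma~\ref{L312}.

Suppose instead that $H(s_1)<H(s_0)/K$, and again choose $c$ between the two numbers. Let $U_1=\widehat U$, and let $U_2$ be the self-similar solution with this $c$ and a small $S>0$. With $s_2$ close to $0$ we reach the same contradiction.

This proves (\ref{osc}). Applied to a second self-similar solution, it shows that $\beta$ is unique.

Now write $\tilde H(\tau):=\ln(\sigma^\mu A)$ for the original solution. By Lemma~\ref{L310} and (\ref{osc}),
\[
\limsup_{\tau\to\infty}|\tilde H(\tau+\theta)-\tilde H(\tau)|\le\ln K\qquad\mbox{for every }\theta>0,
\]
with $K$ independent of $\theta$. Summing gives $\limsup|\tilde H(\tau)|/\tau\le\theta^{-1}\ln K$. Letting $\theta\to\infty$, we obtain (iii).
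\qed

\section{Applications}
\subsection{The Dirichlet and Cauchy problems}
\proofof{Corollary~\ref{C2}}
It suffices to find a radius $r\in(j,R)$ with $v_T(r)>0$, for then Theorem~\ref{T1} applies in $B_r$ after a shift in time. If there is none, then Lemma~\ref{L31}(b) gives $\int_0^Tu(0,t)\,dt<\infty$. Integrating $v_t=-Lu$ over $B_r\times(0,T)$ and using $u_r\le0$, we find
\[
\int_{B_r}u_0^{1-p}\le(p-1)\lambda|B_r|\int_0^Tu(0,t)\,dt\qquad\mbox{for all }r<R.
\]
Under either assumption on $u_0$, this fails as $r\to R$.
\qed

\subsection{Homogeneous solutions. Proof of Theorem~\ref{T4}}
Put $d:=n-1\ge2$ and $q:=\frac2p$. Then $\lambda=q(q+d-1)$ and $d-\lambda=(1-q)(d+q)>0$. We now write $u$ for the restriction of the solution to $S^d$. It solves (\ref{E}), and it blows up in finite time by comparison with spatially constant solutions. It satisfies (\ref{H}) by the maximum principle for $u_r$ and for $u_t/u$. As above, we only have to exclude that $v_T=0$ on $[0,\pi)$.

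We begin with a rigidity property, based on an identity of Kazdan--Warner type \cite{KW}.

\begin{lem}\label{L41}
Let $w>0$ be a nonincreasing radial solution of $Lw=\frac1pw^{1-p}$ which is smooth on $S^d$ away from $r=\pi$. If $|\nabla w|^2+w^{1-p}\in L^1(S^d)$, then $w\equiv(p\lambda)^{-1/p}$.
\end{lem}
\proof
The function $\varrho w'$ has a limit at $r=\pi$. This limit is zero, because $w$ is bounded and $1/\varrho$ is not integrable near $\pi$. Write $\langle f\rangle:=\int_0^\pi f\varrho\cos r\,dr$. Multiply the equation by $\varrho\cos r$, by $\varrho w\cos r$ and by $\varrho w'\sin r$. By the integrability assumption, the boundary terms vanish along a suitable sequence $r\to\pi$. We obtain
\[
\Big\langle(d-\lambda)w+\tfrac1pw^{1-p}\Big\rangle=0,\qquad
\langle w'^2\rangle=\Big\langle(\lambda-\tfrac d2)w^2-\tfrac1pw^{2-p}\Big\rangle,
\]
\[
\tfrac{d-2}2\langle w'^2\rangle=d\Big\langle\tfrac\lambda2w^2+\tfrac1{p(p-2)}w^{2-p}\Big\rangle .
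\]
Eliminating $\langle w'^2\rangle$ and dividing by $q+\frac d2-1>0$, we get
\[
\Big\langle(q+\tfrac d2)w^2+\tfrac1{p-2}w^{2-p}\Big\rangle=0.
\]
Integrate this identity and the first one by parts. With the nonnegative measure $d\pi:=-w'\sin^dr\,dr$, they become
\[
\int w(1-\eta_1w^{-p})\,d\pi=0=\int(1-\eta_2w^{-p})\,d\pi,
\]
where $\eta_1:=\frac1{d+2q}$ and $\eta_2:=\frac{1-q/2}{(1-q)(d+q)}>\eta_1$. With $w_1:=\eta_1^{1/p}$ it follows that
\[
\int(w-w_1)(1-\eta_1w^{-p})\,d\pi+w_1(\eta_2-\eta_1)\int w^{-p}\,d\pi=0.
\]
Both integrands are nonnegative and the second is positive, so $w'\equiv0$.
\qed

\proofof{Theorem~\ref{T4}}
Suppose that $v_T=0$ on $[0,\pi)$, and let $w:=\sigma^{1/p}u$. By Lemma~\ref{L31}(b), $w$ is bounded, and it is bounded away from zero on compact subsets of $[0,\pi)$. Moreover,
\begin{equation}\label{mass}
\int_{S^d}v(\cdot,t)=\lambda\int_t^T\!\!\int_{S^d}u\le C\sigma^{1-\frac1p},
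\end{equation}
that is, $\int w^{1-p}\le C$. Hence the energy
\[
{\cal E}:=\int_{S^d}\Big(\tfrac12|\nabla w|^2-\tfrac\lambda2w^2-\tfrac1{p(p-2)}w^{2-p}\Big)
\]
is bounded below. Since ${\cal E}_\tau=-\int w^{-p}w_\tau^2$, also $\int|\nabla w|^2$ is bounded. By interior estimates and Fatou's lemma, every limit of $w(\cdot,\tau)$ as $\tau\to\infty$ satisfies the hypotheses of Lemma~\ref{L41}. Therefore $\sigma u^p(0,t)\to\frac1{p\lambda}$.

Now consider $I(t):=-\langle v\rangle=\frac1d\int_0^\pi u^{-p}|u_r|\sin^dr\,dr$. It is positive at $t=0$, because $\varphi$ is not constant. It satisfies
\[
I'=-\frac{d-\lambda}d\int_0^\pi|u_r|\sin^dr\,dr\ge-(d-\lambda)u^p(0,t)\,I .
\]
So $I\ge\sigma^{\frac{d-\lambda}{p\lambda}+o(1)}$. But $p\lambda=2(d-1+q)>d$, which means that $\frac{d-\lambda}{p\lambda}<1-\frac1p$. This contradicts (\ref{mass}).

Hence $u$ stays bounded at some radius $R\in(j,\pi)$, and Theorem~\ref{T1} applies.
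\qed

\end{document}
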